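\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eqdef}{\mathrel{\mathop:}=}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\Eo}{\mathrm{E}_{\mathrm{o}}}
\newcommand{\Er}{\mathrm{E}_{\mathrm{r}}}
\newcommand{\Esp}{\mathrm{E}_{\mathrm{SP}}}
\newcommand{\Rcr}{R_{\mathrm{cr}}}
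\newcommand{\Pmax}{\mathrm{P}_{\mathrm{e}}}
\newcommand{\Pavg}{\bar{\mathrm{P}}_{\mathrm{e}}}
\newcommand{\Pfb}{\bar{\mathrm{P}}_{\mathrm{e,fb}}}
\allowdisplaybreaks

\begin{document}
\title{A short proof of the pre-factor dichotomy\\ for symmetric channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Altu\u{g} and Wagner determined the order of the sub-exponential factor in the optimal error probability of a Gallager-symmetric discrete memoryless channel, with and without ideal feedback, and found that it takes one of two forms. A short and elementary proof of their result is given. It covers the upper and the lower bounds, singular and nonsingular channels, and every blocklength. The Berry--Esseen theorem used in earlier proofs is replaced by a one-line identity for sums of independent random variables, and all four bounds are read off from a single tilted channel. Saddle-point analysis, perturbation of the rate and the method of types are not needed.
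\end{abstract}

\section{Introduction}
\label{sec:intro}

At a fixed rate $R$ between the critical rate and the capacity, the error probability of the best code of blocklength $N$ decays exponentially, and the exponent is the sphere-packing exponent $\Esp(R)$ \cite{SGB67,gallager68}. The sub-exponential term that multiplies $e^{-N\Esp(R)}$ is called the \emph{pre-factor}. Write $\rho \eqdef |\Esp'(R)|$. Elias \cite{elias55} showed that the pre-factor has order $N^{-(1+\rho)/2}$ for the binary symmetric channel and order $N^{-1/2}$ for the binary erasure channel. Dobrushin \cite{dobrushin62} extended the first of these results to strongly symmetric channels.

The main result of Altu\u{g} and Wagner \cite[Theorems~1 and 2]{AW19} is that no other order occurs among channels that are symmetric in Gallager's sense, even if the encoder has ideal feedback. The order is $N^{-1/2}$ if the channel is \emph{singular} (Definition~\ref{def:singular} below) and $N^{-(1+\rho)/2}$ otherwise.

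The simplest proof of this result that we know of is spread over three papers. The upper bounds, which \cite{AW19} imports from \cite{AW14}, have a shorter derivation due to Scarlett, Martinez and Guill\'en i F\`abregas \cite{SMG13}. It applies a consequence of the Berry--Esseen theorem twice and removes atypical output sequences by the method of types. The nonsingular lower bound was simplified and generalized by Nakibo\u{g}lu \cite{nakiboglu19}, who combined the Berry--Esseen theorem with Augustin's information measures. His bound does not have the right order for singular channels. For those, one uses the separate argument in \cite{AW19}, which rests on a Bahadur--Rao type estimate that is again derived from the Berry--Esseen theorem.

In this paper we prove all four bounds together, without any limit theorem. The idea is to run the code over a tilted channel whose mutual information is exactly $R$. Let $T$ be the centered information density accumulated over that channel, and let $\cE$ be the error event. The error probability over the \emph{original} channel is then exactly
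\begin{equation*}
e^{-N\Esp(R)}\,\EE\big[e^{\rho T}\ind\{\cE\}\big].
\end{equation*}
By symmetry, $T$ is a zero-mean random walk whose law does not depend on the code. It falls in a window of suitable constant width near the origin with probability of order $N^{-1/2}$. So if errors set in when $T$ drops below a level $t$, the pre-factor should be $e^{\rho t}N^{-1/2}$. For a singular channel $T$ is a function of the output, and the level turns out to be $O(1)$. For a nonsingular channel $T$ still fluctuates when the output is given, and the level is $-\ln\sqrt{N}+O(1)$.

Three observations make this into a short proof. First, the upper and the lower estimates needed for $T$ both follow in a few lines from the elementary identity that underlies Stein's method (Lemma~\ref{lem:walk}). Second, the two converses are two choices of the parameters in one inequality (Lemma~\ref{lem:conv}). Third, the random coding pre-factor is bounded by a moment of a conditional concentration function (Lemma~\ref{lem:ach} and \eqref{eq:moment}), and this moment can be estimated directly, without a typical set. Section~\ref{ssec:relation} lists the steps that we take from earlier work.

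\section{Notation, Definitions and Statement of the Results}

\subsection{Notation}
The input and output alphabets $\cX$ and $\cY$ are finite, and $U$ is the uniform distribution on $\cX$. Sequences of length $N$ are written in boldface. A distribution or channel applied to sequences means its $N$-fold product, as in $W(\by|\bx)=\prod_n W(y_n|x_n)$. We write $\ind\{\cdot\}$ for an indicator, $u^+$ for $\max\{u,0\}$ and $C$ for the capacity of the channel $W$. We set $\ln 0=-\infty$ and $e^{-\infty}=0$. Outputs that no input can produce are deleted from $\cY$.

\subsection{Definitions}
An $(N,R)$ \emph{code} has $M=\lceil e^{NR}\rceil$ messages, a codeword in $\cX^N$ for each message, and decoding regions $\cA_1,\dots,\cA_M$ that partition $\cY^N$. In a \emph{code with ideal feedback}, the $n$th input may depend on $y_1,\dots,y_{n-1}$ as well as on the message. Let $\Pmax(N,R)$ be the least maximal error probability of an $(N,R)$ code without feedback, and let $\Pfb(N,R)$ be the least average error probability of an $(N,R)$ code with ideal feedback.

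For $\rho\ge0$ and a distribution $Q$ on $\cX$, let
\begin{align}
\Eo(\rho,Q) &\eqdef -\ln\sum_{y}\Big(\sum_x Q(x)W(y|x)^{1/(1+\rho)}\Big)^{1+\rho}, & \Eo(\rho)&\eqdef\Eo(\rho,U),\\
\Esp(R) &\eqdef \sup_{\rho\ge0}\max_Q\,\{\Eo(\rho,Q)-\rho R\}, & \Er(R)&\eqdef\max_{0\le\rho\le1}\max_Q\,\{\Eo(\rho,Q)-\rho R\}.
\end{align}
This form of $\Esp$ agrees with the divergence form \cite[Ex.~2.5.23]{CK81}. The rate $R_\infty$ is the infimum of the rates at which $\Esp$ is finite. The \emph{critical rate} $\Rcr\ge R_\infty$ is the infimum of the rates at which $\Er=\Esp$.

\begin{definition}[Gallager {\cite[p.~94]{gallager68}}]
\label{def:symmetric}
$W$ is \emph{symmetric} if the columns of its transition matrix, which are indexed by $\cY$, can be grouped into blocks so that, in each block, the rows are permutations of one another and so are the columns.
\end{definition}

\begin{definition}[Altu\u{g} and Wagner \cite{AW19}]
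\label{def:singular}
A symmetric $W$ is \emph{singular} if, for each $y$, the nonzero values of $W(y|\cdot)$ are all equal. If not, it is \emph{nonsingular}.
\end{definition}

We use two textbook facts. For a symmetric channel, $I(U;W)=C$ \cite[Theorem~4.5.2]{gallager68}. The function $\Eo(\cdot)$ is concave and nondecreasing on $[0,\infty)$, with $\Eo(0)=0$ and $\Eo'(0)=I(U;W)$ \cite[Theorem~5.6.3]{gallager68}. Nothing else is quoted in the proofs of the theorems.

\subsection{Statement of the results}
The following are Theorems~1 and 2 of \cite{AW19}. The constants $K_1,\tilde K_1,K_2,\tilde K_2$ are positive and depend only on $W$ and $R$.

\begin{theorem}
\label{thm:nonsingular}
Suppose that $W$ is symmetric and nonsingular and that $\Rcr<C$.
\begin{itemize}
\item[(i)] If $\Rcr<R<C$, then for every $N\ge1$,
\begin{equation}
\Pmax(N,R)\le K_1\,N^{-\frac12(1+|\Er'(R)|)}\,e^{-N\Er(R)}.
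\end{equation}
\item[(ii)] If $R_\infty<R<C$, then for every $N\ge1$,
\begin{equation}
\Pfb(N,R)\ge \tilde K_1\,N^{-\frac12(1+|\Esp'(R)|)}\,e^{-N\Esp(R)}.
\end{equation}
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{ssec:nonsingular}.
\end{IEEEproof}

\begin{theorem}
\label{thm:singular}
Suppose that $W$ is symmetric and singular and that $\Rcr<C$.
\begin{itemize}
\item[(i)] If $\Rcr<R<C$, then for every $N\ge1$,
\begin{equation}
\Pmax(N,R)\le K_2\,N^{-\frac12}\,e^{-N\Er(R)}.
\end{equation}
\item[(ii)] If $R_\infty<R<C$, then for every $N\ge1$,
\begin{equation}
\Pfb(N,R)\ge \tilde K_2\,N^{-\frac12}\,e^{-N\Esp(R)}.
\end{equation}
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{ssec:singular}.
\end{IEEEproof}

\begin{remark}
We have $\Pfb\le\Pmax$, and $\Er=\Esp$ above $\Rcr$. At those rates the theorems therefore give the order of the pre-factor under either error criterion, with or without feedback.
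\end{remark}

\section{Proofs}
\label{sec:proofs}

We begin with the material common to both theorems. For $\rho\ge0$, let $a(y)\eqdef\sum_xU(x)W(y|x)^{1/(1+\rho)}$ and
\begin{equation}
q(y)\eqdef e^{\Eo(\rho)}a(y)^{1+\rho},\qquad
\imath(x;y)\eqdef\ln\frac{W(y|x)^{1/(1+\rho)}}{a(y)},\qquad
\tW(y|x)\eqdef q(y)\,e^{\imath(x;y)}.
\label{eq:tilt}
\end{equation}
By the definition of $\Eo$, $q$ is a probability distribution. The next statement collects routine properties of these quantities.

\begin{proposition}
\label{prop:tilt}
Let $W$ be symmetric.
\begin{itemize}
\item[(i)] For every $\rho\ge0$, $\tW$ is a channel. With input distribution $U$, its output distribution is $q$, and the posterior probability of $x$ given $y$ is $U(x)e^{\imath(x;y)}$. The law of $\imath(x;Y)$ under $\tW(\cdot|x)$ does not depend on $x$, and its mean is $\Eo'(\rho)$.
\item[(ii)] If $R_\infty<R<C$, there is a unique $\rho>0$ with $\Eo'(\rho)=R$. It satisfies $\Esp(R)=\Eo(\rho)-\rho R$ and $\Esp'(R)=-\rho$, and the law in (i) has variance $v>0$. If also $R>\Rcr$, then $\rho<1$ and $\Er=\Esp$ near $R$.
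\end{itemize}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:tilt}.
\end{IEEEproof}

The following lemma takes the place of the Berry--Esseen theorem.

\begin{lemma}
\label{lem:walk}
Let $Z_1,\dots,Z_N$ be independent with $\EE[Z_n]=0$ and $|Z_n|\le b$. Let $T\eqdef\sum_nZ_n$ and $\sigma^2\eqdef\EE[T^2]$.
\begin{itemize}
\item[(i)] For all $\theta>0$ and $t\in\bbR$,
\begin{equation}
\sigma\,\EE\big[e^{-\theta|T-t|}\big]\le\kappa\eqdef e^{2\theta b}/\theta.
\end{equation}
\item[(ii)] If $\sigma^2=Nv>0$ and $c\eqdef v^{3/2}/(8b^3)$, then for all $|t|\le cb\sqrt N$,
\begin{equation}
\PP\big[\,|T-t|\le b\,\big]\ge c/\sqrt N.
\end{equation}
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:walk}.
\end{IEEEproof}

Now fix $R\in(R_\infty,C)$ and take $\rho$ and $v$ from Proposition~\ref{prop:tilt}(ii). Let $b$ be the difference between the largest and the smallest finite values of $\imath$, and let
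\begin{equation}
T(\bx,\by)\eqdef\sum_{n=1}^N\big[\imath(x_n;y_n)-R\big].
\end{equation}
By \eqref{eq:tilt}, $e^{\rho\,\imath(x;y)}\tW(y|x)=e^{\Eo(\rho)}W(y|x)$. Taking products, we get
\begin{align}
\tW(\by|\bx)&=e^{NR+T(\bx,\by)}\,q(\by),\label{eq:com-q}\\
W(\by|\bx)&=e^{-N\Esp(R)}\,e^{\rho T(\bx,\by)}\,\tW(\by|\bx).\label{eq:com-W}
\end{align}

\emph{In the rest of this section, $\PP$ and $\EE$ refer to transmission over $\tW$}, and $T\eqdef T(\bX,\bY)$. By Proposition~\ref{prop:tilt}(i), the conditional law of the $n$th summand of $T$, given the past and $X_n$, is always the same. Hence, however the inputs are chosen, with or without feedback, the summands are i.i.d.\ with this one law. They have mean zero and variance $v$ and are bounded by $b$, so Lemma~\ref{lem:walk} applies to $T$.

\begin{lemma}[Converse]
\label{lem:conv}
Consider an $(N,R)$ code with ideal feedback and a uniformly distributed message, and let $\Pavg$ be its average error probability over $W$. Then $\Pavg>0$. Further, let $t\in\bbR$ and $\cD\eqdef\{|T-t|\le b\}$, and let $\cB\subseteq\cY^N$ be such that $\bY\in\cB$ almost surely on $\cD$. Then
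\begin{equation}
\Pavg\ge e^{-N\Esp(R)}\,e^{\rho(t-b)}\Big(\PP[\cD]-e^{t+b}q(\cB)\Big).
\label{eq:conv}
\end{equation}
\end{lemma}
\begin{IEEEproof}
The message $m$ and the output $\by$ determine the input $\bx$. Given $m$, the probability of $\by$ is $W(\by|\bx)$ over the original channel and $\tW(\by|\bx)$ over the tilted one. Let $\cE$ be the error event. Then \eqref{eq:com-W} and \eqref{eq:com-q} give, respectively,
\begin{gather}
\Pavg=e^{-N\Esp(R)}\,\EE\big[e^{\rho T}\ind\{\cE\}\big],\label{eq:exact}\\
\EE\big[e^{-T}\ind\{\cE^c,\ \bY\in\cB\}\big]\le\frac{e^{NR}}{M}\sum_{m=1}^Mq(\cA_m\cap\cB)\le q(\cB).\label{eq:packing}
\end{gather}
Since $T\le t+b$ on $\cD$, \eqref{eq:packing} yields $\PP[\cD\cap\cE^c]\le e^{t+b}q(\cB)$. Since $T\ge t-b$ on $\cD$, restricting the expectation in \eqref{eq:exact} to $\cD$ yields \eqref{eq:conv}.

Finally, $\EE[e^{-T}]>1$ by Jensen's inequality, as $T$ has mean zero and is not constant. Comparison with \eqref{eq:packing} for $\cB=\cY^N$ shows that $\PP[\cE]>0$, and so $\Pavg>0$.
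\end{IEEEproof}

There are finitely many codes of each blocklength, so $\Pfb(N,R)>0$ for every $N$. It is therefore enough to prove part (ii) of each theorem for all sufficiently large $N$.

\begin{lemma}[Achievability]
\label{lem:ach}
Suppose that $R>\Rcr$, so that $\theta\eqdef\min\{\rho,1-\rho\}>0$. Let $\bX$ be uniform on $\cX^N$ and define
\begin{equation}
\beta(\by)\eqdef\sup_{t\in\bbR}\EE\big[e^{-\theta|T-t|}\,\big|\,\bY=\by\big]\in(0,1].
\label{eq:beta}
\end{equation}
Then, for every function $\gamma\ge\beta$ on $\cY^N$,
\begin{equation}
\Pmax(N,R)\le6\,e^{-N\Esp(R)}\,\EE\Big[\gamma(\bY)^{\rho}\,e^{-\theta|T-\ln\gamma(\bY)|}\Big].
\label{eq:ach}
\end{equation}
\end{lemma}
\begin{IEEEproof}
Draw $2M$ codewords independently and uniformly, and use maximum likelihood decoding for $W$. Suppose that $\bx$ is sent and $\by$ is received, and put $t\eqdef T(\bx,\by)$. Another codeword $\bz$ can cause an error only if $W(\by|\bz)\ge W(\by|\bx)$, that is, only if $T(\bz,\by)\ge t$. By Proposition~\ref{prop:tilt}(i), $\PP[\bX=\bz\,|\,\bY=\by]=U(\bz)e^{NR+T(\bz,\by)}$. Hence
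\begin{equation}
e^{NR}\,U\{\bz:T(\bz,\by)\ge t\}=\EE\big[e^{-T}\ind\{T\ge t\}\,\big|\,\bY=\by\big]\le e^{-t}\beta(\by)\le e^{-t}\gamma(\by),
\label{eq:pairwise}
\end{equation}
where we used $\theta\le1$. There are $2M-1\le3e^{NR}$ other codewords, so the conditional probability of error is at most $3\min\{1,\gamma(\by)e^{-t}\}$.

Some codebook is at least as good as the ensemble average, and each of its best $M$ messages has error probability at most twice that average. Keeping these messages, and computing the average by \eqref{eq:com-W}, we obtain
\begin{equation}
\Pmax(N,R)\le6\,e^{-N\Esp(R)}\,\EE\big[e^{\rho T}\min\{1,\gamma(\bY)e^{-T}\}\big].
\end{equation}
With $u\eqdef T-\ln\gamma(\bY)$, the integrand equals $\gamma(\bY)^\rho\min\{e^{\rho u},e^{-(1-\rho)u}\}$, which is at most $\gamma(\bY)^\rho e^{-\theta|u|}$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:nonsingular}}
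\label{ssec:nonsingular}

(i) Take $\gamma=\beta$ in Lemma~\ref{lem:ach}. Condition on $\bY$ and apply \eqref{eq:beta} with $t=\ln\beta(\bY)$. This gives
\begin{equation}
\Pmax(N,R)\le6\,e^{-N\Esp(R)}\,\EE\big[\beta(\bY)^{1+\rho}\big]\le6\,e^{-N\Esp(R)}\,\EE\big[\beta(\bY)^2\big]^{(1+\rho)/2},
\label{eq:moment}
\end{equation}
where the second step is Jensen's inequality and uses $\rho<1$. By Proposition~\ref{prop:tilt}(ii), it remains to show that $\EE[\beta(\bY)^2]$ is at most a constant times $1/N$.

Since $W$ is nonsingular, there is an output $y_0$ for which $\imath(\cdot\,;y_0)$ takes two different finite values. Thus $\imath(X_1;y_0)$ has variance $v_0>0$ given $Y_1=y_0$. Let $L$ be the number of occurrences of $y_0$ in $\bY$. It is binomial with parameters $N$ and $p\eqdef q(y_0)>0$.

Given $\bY$, the summands of $T$ are independent, each lies within $b$ of its conditional mean, and their variances add up to at least $v_0L$. Lemma~\ref{lem:walk}(i), applied after centering, gives $v_0L\,\beta(\bY)^2\le\kappa^2$. Together with $\beta\le1$, this yields $\beta(\bY)^2\le(1+\kappa^2/v_0)/(1+L)$. The claim follows because
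\begin{equation}
\EE\Big[\frac1{1+L}\Big]=\int_0^1\EE[u^L]\,du=\int_0^1(1-p+pu)^N\,du\le\frac1{pN}.
\label{eq:binomial}
\end{equation}

(ii) In Lemma~\ref{lem:conv}, take $\cB=\cY^N$ and define $t$ by $e^{t+b}=c/(2\sqrt N)$. Then $|t|=O(\ln N)$, so Lemma~\ref{lem:walk}(ii) gives $\PP[\cD]\ge c/\sqrt N$ for all large $N$. For those $N$, \eqref{eq:conv} gives
\begin{equation}
\Pfb(N,R)\ge e^{-2\rho b}\Big(\frac{c}{2\sqrt N}\Big)^{1+\rho}e^{-N\Esp(R)},
\end{equation}
and $\rho=|\Esp'(R)|$.\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:singular}}
\label{ssec:singular}

(i) Take $\gamma=1$ in Lemma~\ref{lem:ach}. By Lemma~\ref{lem:walk}(i),
\begin{equation}
\Pmax(N,R)\le6\,e^{-N\Esp(R)}\,\EE\big[e^{-\theta|T|}\big]\le\frac{6\kappa}{\sqrt{Nv}}\,e^{-N\Er(R)}.
\end{equation}

(ii) Since $W$ is singular, the finite values of $\imath(x;y)$ depend only on $y$. So there is a function $\tau$ such that $T=\tau(\bY)$ almost surely, however the inputs are chosen. In Lemma~\ref{lem:conv}, define $t$ by $e^{t+b}=1/2$ and take $\cB=\{\by:|\tau(\by)-t|\le b\}$. Then $q(\cB)$ is the probability of $\cD$ when $\bX$ is uniform on $\cX^N$. The law of $T$ is the same under the code, so $q(\cB)=\PP[\cD]$. For all large $N$, \eqref{eq:conv} and Lemma~\ref{lem:walk}(ii) therefore give
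\begin{equation}
\Pfb(N,R)\ge\frac{e^{-2\rho b}}{2^{1+\rho}}\,\frac{c}{\sqrt N}\,e^{-N\Esp(R)},
\end{equation}
as required.\hfill\IEEEQED

\section{Discussion}

\subsection{Relation to earlier proofs}
\label{ssec:relation}

The tilted quantities in \eqref{eq:tilt} are classical \cite{SGB67,gallager68}. The use of symmetry to make the law of the log-likelihood ratio independent of a feedback encoder is as in \cite{AW19}.

Inequality \eqref{eq:packing} is the counting step of Wolfowitz's strong converse \cite{wolfowitz57}. For $\cB=\cY^N$, Lemma~\ref{lem:conv} is Nakibo\u{g}lu's argument \cite[Section~III]{nakiboglu19}: keep the tilt fixed and use an off-center window of constant width. The idea of confining the counting step to a set of outputs when the channel is singular is due to Altu\u{g} and Wagner \cite{AW19}. They apply it with the untilted output distribution and need a second large deviations analysis. Applied to the window under the tilted channel, it costs only the equality $q(\cB)=\PP[\cD]$.

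Lemma~\ref{lem:ach} starts, as \cite{SMG13} does, from the random coding union bound \cite[Theorem~16]{PPV10} and from the change of measure in \eqref{eq:pairwise}, which goes back to \cite[Sec.~3.4.5]{polyanskiy-thesis}. The proof in \cite{SMG13} then makes two separate concentration estimates. The first holds only on a typical set of outputs, and the complement is shown to have a larger exponent by comparing two optimization problems over types. Here the single function $\beta$ supplies both estimates, which is why the power $1+\rho$ appears in \eqref{eq:moment}, and \eqref{eq:binomial} replaces the typical set.

The estimates in Lemma~\ref{lem:walk} are known up to the constants, and the devices in their proof are classical. Identity \eqref{eq:stein} below is the starting point of Stein's method for independent sums. Applying it to a bounded increasing function, as in part (i), is the concentration inequality technique of that method \cite{HC78,CGS11}. Applying it to a step function, as in part (ii), generalizes de Moivre's formula for the mean absolute deviation of the binomial distribution \cite{DZ91}. The point here is that these two applications are all that the coding problem needs, so $T$ never has to be compared with a Gaussian.

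\subsection{Limitations}
We have not tried to obtain good constants. Sharp constants for random coding require finer tools \cite{honda17}. The results of \cite{nakiboglu19} and \cite{SMG13} also cover settings not considered here, such as Gaussian channels and mismatched decoding. Finally, \cite{AW19} goes on to apply its technique to the third-order term at fixed error probability. Those further results are statements about a Gaussian approximation, and we do not revisit them.

\appendices

\section{Proof of Proposition~\ref{prop:tilt}}
\label{app:tilt}

(i) We have $\sum_xU(x)e^{\imath(x;y)}=1$. So $U(x)\tW(y|x)$ is a joint distribution with $\cY$-marginal $q$ and with the stated posterior. Within a block of Definition~\ref{def:symmetric}, $a(y)$ is constant, because the columns are permutations of one another. The rows are too, so the multiset of pairs $\{(W(y|x),a(y))\}_{y\in\cY}$ does not depend on $x$. Both $\tW(y|x)$ and $\imath(x;y)$ are functions of this pair. Hence the row sums of $\tW$ are equal, and they equal $1$ because their average is $1$. For the same reason, the law of $\imath(x;Y)$ does not depend on $x$. For its mean, note that
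\begin{equation*}
\frac{d}{d\rho}\big[(1+\rho)\ln a(y)\big]=-\sum_{x:W(y|x)>0}U(x)e^{\imath(x;y)}\,\imath(x;y).
\end{equation*}
Differentiating $\Eo(\rho)=-\ln\sum_ya(y)^{1+\rho}$ therefore gives $\Eo'(\rho)=\sum_{x,y}U(x)\tW(y|x)\,\imath(x;y)$.

(ii) For every $Q$, Jensen's inequality and part (i) give
\begin{equation*}
e^{\Eo(\rho)-\Eo(\rho,Q)}=\sum_yq(y)\Big(\sum_xQ(x)e^{\imath(x;y)}\Big)^{1+\rho}\ge\Big(\sum_{x,y}Q(x)\tW(y|x)\Big)^{1+\rho}=1.
\end{equation*}
Thus $Q=U$ is optimal in the definitions of $\Esp$ and $\Er$. The function $\Eo'$ is nonincreasing and starts at $C$. Its limit at infinity is $R_\infty$, since $\Esp$ is infinite below that limit and finite above it. As $\Eo'$ is analytic and $R_\infty<C$, it is strictly decreasing.

Hence $\Eo'(\rho)=R$ has a unique solution $\rho_R>0$, which is continuous and strictly decreasing in $R$. It is the unique maximizer of $\Eo(\rho)-\rho R$, so $\Esp(R)=\Eo(\rho_R)-\rho_RR>0$. The convex function $\Esp$ has the continuous subgradient $-\rho_R$, which is therefore its derivative. Also, $\Er(R)=\Esp(R)$ if and only if $\rho_R\le1$. So $\Rcr=\Eo'(1)$, and the claims for $R>\Rcr$ follow.

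Finally, if $v=0$, then $\imath(x;y)=R$ whenever $W(y|x)>0$, and \eqref{eq:tilt} gives $W=e^{-\Esp(R)}\tW$. This is impossible, because $W$ and $\tW$ are both channels and $\Esp(R)>0$.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:walk}}
\label{app:walk}

Each $Z_n$ has mean zero and is independent of $T-Z_n$. So for every bounded measurable $g$,
\begin{equation}
\EE[T\,g(T)]=\sum_{n=1}^N\EE\Big[Z_n\big(g(T)-g(T-Z_n)\big)\Big].
\label{eq:stein}
\end{equation}

(i) Let $h(u)\eqdef e^{-\theta|u-t|}$ and $g(u)\eqdef\int_t^uh(w)\,dw$. Since $|g|\le1/\theta$, the left side of \eqref{eq:stein} is at most $\sigma/\theta$. Over a distance $b$, the function $h$ changes by a factor of at most $e^{\theta b}$. By the mean value theorem and independence, the $n$th term on the right side is thus at least
\begin{equation*}
e^{-\theta b}\,\EE\big[Z_n^2\,h(T-Z_n)\big]=e^{-\theta b}\,\EE[Z_n^2]\,\EE[h(T-Z_n)]\ge e^{-2\theta b}\,\EE[Z_n^2]\,\EE[h(T)].
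\end{equation*}
Summing over $n$ gives $e^{-2\theta b}\sigma^2\,\EE[h(T)]\le\sigma/\theta$. This proves (i), which is trivial if $\sigma=0$.

(ii) Let $g(u)\eqdef\ind\{u>t\}$. Then $u\,g(u)\ge u^+-|t|$ for all $u$, and $g(T)=g(T-Z_n)$ unless $|T-t|\le b$. So \eqref{eq:stein} gives
\begin{equation}
Nb\;\PP\big[\,|T-t|\le b\,\big]\ge\EE[T^+]-|t|=\tfrac12\EE|T|-|t|.
\label{eq:demoivre}
\end{equation}
The expansion of $\EE[T^4]$ has at most $3N^2$ nonzero terms, so $\EE[T^4]\le3N^2b^4$. By H\"older's inequality,
\begin{equation*}
\EE|T|\ge\frac{\EE[T^2]^{3/2}}{\EE[T^4]^{1/2}}\ge\frac{v^{3/2}\sqrt N}{2b^2}=4cb\sqrt N.
\end{equation*}
For $|t|\le cb\sqrt N$, the right side of \eqref{eq:demoivre} is therefore at least $cb\sqrt N$.\hfill\IEEEQED

\end{document}
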